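\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Barycenters and Santal\'o inequalities for many functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp Santal\'o inequality for any number of functions, without symmetry, for every non-increasing log-concave weight: it suffices that all the functions but one have their barycenter at the origin. For even functions we obtain the inequality for arbitrary weights. The main tool is an entropy inequality for Lipschitz graphs, which we derive from a variant of moment measures.
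\end{abstract}

\section*{Introduction}
We write $x\cdot y$ and $\abs{x}$ for the scalar product and the norm of $\R^n$, and $v_n$ for the volume of the unit ball. One form of the Blaschke-Santal\'o inequality says that if $K$ and $L$ are convex bodies with $x\cdot y\leq 1$ on $K\times L$, and if the barycenter of $K$ is the origin, then
\begin{equation}\label{BS}
\vol_n(K)\vol_n(L)\leq v_n^2 .
\end{equation}
We study versions of \eqref{BS} in which the two sets are replaced by $k\geq2$ functions, and the scalar product by the average
\[ Q(x)=\frac1{k(k-1)}\sum_{i\neq j}x_i\cdot x_j ,\qquad x=(x_1,\dotsc,x_k)\in(\R^n)^k . \]
All functions below are Borel. A \emph{weight} is a function $\rho:\R\to\R_+$ such that $x\mapsto\rho(\abs{x}^2)$ is integrable on $\R^n$.

\begin{Def}
Non-negative integrable functions $f_1,\dotsc,f_k$ on $\R^n$ are \emph{$\rho$-polar} if
\begin{equation}\label{polar}
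f_1(x_1)\dotsm f_k(x_k)\leq\rho\bigl(Q(x)\bigr)^k
\end{equation}
for all $x\in(\R^n)^k$. They are \emph{weakly $\rho$-polar} if \eqref{polar} holds whenever $Q(x)\geq0$.
\end{Def}

The inequality we are after is
\begin{equation}\label{goal}
\prod_{i=1}^k\int_{\R^n}f_i\leq\Bigl(\int_{\R^n}\rho(\abs{x}^2)\,dx\Bigr)^k .
\end{equation}
For $k=2$ it is the subject of a theorem of Fradelizi and Meyer \cite{FM}, in the general form proved by Lehec \cite{L1}: after a suitable translation of $f_1$, inequality \eqref{goal} holds for every weight $\rho$ and every $f_2$ such that the pair is weakly $\rho$-polar. No translation is needed when $f_1$ is even, a case due to Ball \cite{Ball}. Here are our results.

\begin{Thm}\label{main}
Let $\rho$ be a non-increasing log-concave weight and let $f_1,\dotsc,f_k$ be $\rho$-polar. If $f_1,\dotsc,f_{k-1}$ have their barycenter at $0$, then \eqref{goal} holds. It also holds if the $k$ functions have barycenters $b_1,\dotsc,b_k$ satisfying $Q(b_1,\dotsc,b_k)\geq0$.
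\end{Thm}

\begin{Thm}\label{even}
Let $\rho$ be any weight and let $f_1,\dotsc,f_k$ be weakly $\rho$-polar. If $f_1,\dotsc,f_{k-1}$ are even, then \eqref{goal} holds.
\end{Thm}

Theorem~\ref{main} is sharp for each of its weights. Indeed $Q(x)\leq\frac1k\sum\abs{x_i}^2$, so the functions $f_i(x)=\rho(\abs{x}^2)$ are $\rho$-polar, and they give equality.

Kolesnikov and Werner \cite{KW} conjectured \eqref{goal} for even functions and non-increasing weights, and proved it for unconditional functions. After work of Kalantzopoulos and Saroglou \cite{KS}, and of Nakamura and Tsuji \cite{NT} who treated the Gaussian weight $\rho(t)=\e^{-t/2}$, the conjecture was settled by Chen, Li, Xi and Xu \cite{CLXX}. Theorem~\ref{even} removes the monotonicity assumption from their inequality. Without symmetry and for $k\geq3$, the only sharp result we know of concerns the Gaussian weight and is due to Courtade and Wang \cite{CW}. Theorem~\ref{main} seems to be new even for $k=2$. In that case the barycenter was known to be a suitable center for the Gaussian weight \cite{AKM,L2}. Fradelizi, Gozlan, Sadovsky and Zugmeyer \cite{FGSZ} raised the question for other weights, and answered it positively for $(1-st)_+^{1/(2s)}$, $s>0$. In a different direction, which we do not pursue, Rotem \cite{Rotem} has replaced the volume by any even log-concave measure for two symmetric bodies.

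In Theorem~\ref{main} one can neither drop log-concavity nor assume only weak polarity. This is shown by an example from \cite{L1}. Take $n=1$, $k=2$ and
\[ f_1=\one_{(-2,0)}+4\,\one_{(0,1)},\qquad f_2=\one_{(-1/2,0)}+\tfrac14\one_{(0,1)} . \]
The barycenter of $f_1$ is $0$. The pair is polar for the weight $2\,\one_{(-\infty,0)}+\one_{[0,1]}$ and weakly polar for $\one_{(-\infty,1]}$, but \eqref{goal} would read $9/2\leq4$. For $k\geq3$ it is conceivable that $f_1,\dotsc,f_{k-1}$ always admit other centers which work for all weights, as they do for $k=2$. We have not been able to prove or disprove this.

As in \cite{CLXX}, optimal transport reduces the problem to a statement about the graph of a $1$-Lipschitz map. In \cite{CLXX} the map is odd, and the volume of its graph is estimated by means of maximal submanifolds. We replace this step by an entropy inequality, Theorem~\ref{entropy}, which requires only a condition on a barycenter. Its proof uses the affine isoperimetric inequality, so we do not obtain a new proof of \eqref{BS}.

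Finally, the weight $\one_{(-\infty,1]}$ in Theorem~\ref{main} gives the following statement. It was proved in \cite{CLXX} for symmetric sets, and in \cite{CW} for centered bodies under the stronger hypothesis that $Q(x)\leq\frac1k\sum\|x_i\|_{K_i}^2$ for all $x$.

\begin{Cor}
Let $K_1,\dotsc,K_k$ be Borel sets of finite measure such that $Q\leq1$ on $K_1\times\dotsb\times K_k$. If $K_1,\dotsc,K_{k-1}$ have their barycenter at $0$, then $\prod_i\vol_n(K_i)\leq v_n^k$.
\end{Cor}

\section{Adapted moment measures}\label{sec:moment}
In this section $W:\R\to\R$ is a convex function of class $C^1$ with $\alpha\leq2W'\leq\beta$ for some positive constants $\alpha,\beta$, and
\[ Z=\int_{\R^n}\e^{-W(\abs{x}^2)}\,dx . \]
The entropy of a probability measure $\nu$ with density $q$ is $h(\nu)=-\int q\log q$. The Legendre transform of a function $\phi$ defined on a subset of $\R^n$ is $\phi^*(w)=\sup_p\,(w\cdot p-\phi(p))$. Since $(\phi+t\chi)^*(w)$ is convex in $(t,w)$, Pr\'ekopa's theorem on marginals of log-concave functions shows that
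\begin{equation}\label{prekopa}
t\mapsto\int_{\R^n}G\bigl((\phi+t\chi)^*(w)\bigr)\,dw\quad\text{is log-concave}
\end{equation}
whenever $G$ is non-increasing and log-concave.

\begin{Def}
A \emph{potential} is a convex function $\psi:\R^n\to\R$ which tends to $+\infty$ at infinity. Let $V(s)=\vol_n\{\psi\leq s\}$. Put $z(s)=nV(s)/V'(s)$ for $s>\min\psi$, where $V'$ is the right derivative, and $z(s)=0$ otherwise. Let
\[ F_\psi(s)=2\int_0^sW'(z(t))\,dt,\qquad G_\psi(s)=\int_s^\infty\e^{-F_\psi(t)}\,dt . \]
We denote by $\mu_\psi$ the probability measure with density proportional to $\e^{-F_\psi(\psi)}$, and by $\nu_\psi$ its image under $\nabla\psi$.
\end{Def}

By the Brunn-Minkowski inequality $V^{1/n}$ is concave on $(\min\psi,\infty)$, so $z=V^{1/n}/(V^{1/n})'$ is non-decreasing. Hence $F_\psi$ is convex, with slopes in $[\alpha,\beta]$, and $G_\psi$ is decreasing and log-concave. For $\psi(w)=\abs{w}^2/2$ both measures have density $\e^{-W(\abs{x}^2)}/Z$. For $W(t)=t/2$ we have $F_\psi(s)=s$, and $\nu_\psi$ is the moment measure of $\psi$ in the sense of Cordero-Erausquin and Klartag \cite{CK}.

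\begin{Lem}\label{cont}
Suppose that potentials $\psi_j$ converge locally uniformly to a potential $\psi$. Then $F_{\psi_j}\to F_\psi$ and $G_{\psi_j}\to G_\psi$ locally uniformly. The densities of $\mu_{\psi_j}$ converge pointwise to that of $\mu_\psi$ and are eventually bounded by $C\e^{-c\abs{w}}$, for some $c,C>0$.
\end{Lem}
\begin{proof}
By convexity, $\psi_j(w)\geq c'\abs{w}-C'$ for large $j$. Therefore $\min\psi_j\to\min\psi$, and $V_j(s)\to V(s)$ for $s>\min\psi$. As $V_j^{1/n}$ is concave, the derivatives converge almost everywhere, so $z_j\to z$ almost everywhere. Everything follows by dominated convergence.
\end{proof}

The next proposition is the analogue of the existence theorem for moment measures. The variational argument follows \cite{BB,CK}; see also \cite{Klartag}, where the exponential is replaced by a power. Since $F_\psi$ depends on the unknown $\psi$, we also need a fixed point theorem.

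\begin{Prop}\label{exist}
Let $B$ be an open ball centered at $0$. Let $\nu$ be a probability measure on $B$ with barycenter $0$, whose density lies between two positive constants. Then $\nu=\nu_\psi$ for some Lipschitz potential $\psi$.
\end{Prop}
\begin{proof}
Let $R$ be the radius of $B$, and let $\CC$ be the set of convex functions $\phi:B\to\R$ such that $\phi\geq\phi(0)$ and $\int\phi\,d\nu\leq0$. Take $\phi\in\CC$ and put $d=-\phi(0)\geq0$. Then $\phi^*$ is $R$-Lipschitz and $\min\phi^*=\phi^*(0)=d$. The convex function $\phi+d$ is non-negative and its $\nu$-integral is at most $d$. Its value at a point is at most its average over any ball centered there, so $\phi\leq Cd$ on $\frac12B$. Thus $\phi^*(w)\geq R\abs{w}/2-Cd$. A convex combination of this bound and of $\phi^*\geq d$ gives
\begin{equation}\label{coercive}
\phi^*(w)\geq d/2+c\abs{w},
\end{equation}
where $c>0$ depends only on $\nu$. In particular $\phi^*$ is a potential. For $\phi,\gamma\in\CC$ set
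\[ \Lambda(\phi,\gamma)=\int_{\R^n}G_{\phi^*}(\gamma^*(w))\,dw . \]
For $s\geq0$ we have $\e^{-\beta s}/\beta\leq G_{\phi^*}(s)\leq\e^{-\alpha s}/\alpha$. By \eqref{coercive} there is then $L>0$, independent of $\phi$, such that $\Lambda(\phi,\gamma)<\Lambda(\phi,0)$ as soon as $\gamma(0)<-L$.

The set $\KK=\{\phi\in\CC:\phi(0)\geq-L\}$ is convex. It is compact for locally uniform convergence on $B$: its elements are convex and locally uniformly bounded, and it is closed by Fatou's lemma. If the supremum defining $\phi^*(w)$ is restricted to $(1-\delta)B$, the result lies between $(1-\delta)\phi^*(w)$ and $\phi^*(w)$, by convexity and because $\phi(0)\leq0$. Hence $\phi_j\to\phi$ in $\KK$ implies $\phi_j^*\to\phi^*$ pointwise, and so locally uniformly. By Lemma~\ref{cont} and \eqref{coercive}, $\Lambda$ is continuous on $\KK\times\KK$. By \eqref{prekopa} it is log-concave in $\gamma$. So the set of maximizers of $\Lambda(\phi,\cdot)$ on $\KK$ is non-empty and convex, and as a set-valued function of $\phi$ it has a closed graph. The Kakutani-Fan-Glicksberg theorem \cite{Gli} provides $\phi\in\KK$ which maximizes $\Lambda(\phi,\cdot)$ on $\KK$, hence on $\CC$.

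Put $\psi=\phi^*$. Subtracting a linear function from $\gamma$ translates $\gamma^*$ and does not change $\int\gamma\,d\nu$. Therefore $\phi$ maximizes $\int G_\psi(\gamma^*)$ among all convex $\gamma:B\to\R$ with $\int\gamma\,d\nu\leq0$. Let $\chi$ be continuous on $\overline B$ with $\int\chi\,d\nu=0$. The convex envelope of $\phi+t\chi$ is such a $\gamma$, and has the same Legendre transform as $\phi+t\chi$. So $t\mapsto\int G_\psi((\phi+t\chi)^*)$ is maximal at $t=0$.

If $\psi$ is differentiable at $w$, every maximizing sequence in the definition of $\phi^*(w)$ tends to $\nabla\psi(w)$. Hence the derivative of $(\phi+t\chi)^*(w)$ at $t=0$ is $-\chi(\nabla\psi(w))$. Also $\abs{(\phi+t\chi)^*-\psi}\leq\abs{t}\,\|\chi\|_\infty$, so we may differentiate under the integral. We get $\int\chi(\nabla\psi)\,\e^{-F_\psi(\psi)}=0$ for all such $\chi$, which means that $\nu_\psi=\nu$.
\end{proof}

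We call a potential \emph{regular} if it is smooth and its Hessian lies between two positive multiples of the identity. For the rest of the section $\psi$ is regular and $F=F_\psi$. Then $\nabla\psi$ is a diffeomorphism of $\R^n$, and $z$ is continuous on $\R$ and smooth on $(\min\psi,\infty)$. Let $w$ be a random vector with law $\mu_\psi$, and put
\[ s=\psi(w),\qquad p=\nabla\psi(w),\qquad\tau=D^2\psi(w),\qquad\omega=F'(s)=2W'(z(s)). \]
Integration by parts gives $\E\operatorname{div}\xi=\E[\omega\,\xi\cdot p]$ when the vector field $\xi$ is constant, or the identity, or $\nabla\psi$. Thus
\begin{equation}\label{ibp}
\E[\omega p]=0,\qquad\E[\omega\,w\cdot p]=n,\qquad\E\tr\tau=\E[\omega\abs{p}^2].
\end{equation}

When $F$ is linear, the following lemma is the Brascamp-Lieb inequality; Fathi \cite{Fathi} uses it in this way for moment measures. The method of proof is that of \cite{BL}. The point to note is that the weight $\omega$ appears in the conclusion but not in the hypothesis.

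\begin{Lem}\label{poincare}
Let $\chi:\R^n\to\R$ be smooth, with bounded first and second derivatives. If $\E\chi(p)=0$ then
\[ \E[\omega\,\chi(p)^2]\leq\E[\tau\nabla\chi(p)\cdot\nabla\chi(p)] . \]
\end{Lem}
\begin{proof}
For small $\abs{t}$ the potentials $\psi_t=(\psi^*+t\chi)^*$ are regular, with uniform bounds. The point $p_t=\nabla\psi_t(w)$ solves $\nabla\psi^*(p_t)+t\nabla\chi(p_t)=w$. It follows that
\[ \partial_t\psi_t=-\chi(p_t),\qquad\partial_t^2\psi_t=D^2\psi_t\,\nabla\chi(p_t)\cdot\nabla\chi(p_t). \]
Let $I(t)=\int G_\psi(\psi_t)$. The integrands have Gaussian decay, so with $A=\int\e^{-F(\psi)}$ we get
\[ I'(0)=A\,\E\chi(p)=0,\qquad I''(0)=A\,\E\bigl[\omega\,\chi(p)^2-\tau\nabla\chi(p)\cdot\nabla\chi(p)\bigr]. \]
By \eqref{prekopa} the function $I$ is log-concave, so $I''(0)\leq0$.
\end{proof}

The last lemma of this section is a relative of the inverse logarithmic Sobolev inequality of \cite{AKSW}. We prove it one level set at a time.

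\begin{Lem}\label{levels}
We have $\E[w\cdot p\mid s]=z(s)$, and
\begin{equation}\label{reverse}
h(\mu_\psi)+\tfrac12\E\log\det\tau\leq\E\,W(z(s))+\log Z .
\end{equation}
\end{Lem}
\begin{proof}
For $s>\min\psi$ the body $\{\psi\leq s\}$ is smooth and has positive curvature. Let $H(\theta,s)$ be its support function and $\sigma(\theta,s)$ its curvature function, that is, the reciprocal of the Gauss curvature at the point with outer normal $\theta\in S^{n-1}$. (If $n=1$ then $\sigma=1$ and $d\theta$ is the counting measure.) Primes denote derivatives in $s$.

We parametrize $w$ by $s$ and by the normal $\theta$. Then $w\cdot\theta=H$ and $p=\theta/H'$, the function $H$ is concave in $s$, and
\[ dw=H'\sigma\,d\theta\,ds,\qquad dp=-H''(H')^{-n-1}\,d\theta\,ds . \]
Consequently
\begin{equation}\label{det}
\det\tau=\frac{-H''}{H'}\,\bigl(H'\sigma^{1/(n+1)}\bigr)^{-(n+1)} .
\end{equation}
Recall that $nV=\int H\sigma\,d\theta$ and $V'=\int H'\sigma\,d\theta$. Given $s$, the law of $\theta$ is $H'\sigma\,d\theta/V'$. Since $w\cdot p=H/H'$, the first assertion follows.

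We now estimate the two factors in \eqref{det}. Fix $s$. For small $\abs{t}$ the function $H+tH'$ is the support function of a convex body; let $N(t)$ be its volume. Volume is a polynomial functional of the support function in $C^2(S^{n-1})$, and its differential at $H$ is integration against $\sigma$. Hence $N$ and its first two derivatives at $0$ are $V$, $V'$ and $V''-\int H''\sigma$. By Brunn-Minkowski $N^{1/n}$ is concave, so $V''-\int H''\sigma\leq\frac{n-1}n(V')^2/V$. Since $z'=n-zV''/V'$, this gives
\[ \E\Bigl[\frac{-H''}{H'}\Bigm|s\Bigr]=-\frac1{V'}\int H''\sigma\,d\theta\leq\frac{n-1}z-\frac{V''}{V'}=\frac{z'-1}z\leq\frac{(z')^2}{4z}. \]
In particular $z'>1$. Next, the affine isoperimetric inequality \cite[Section 10.5]{Sch} states that $(\int\sigma^{n/(n+1)}d\theta)^{n+1}\leq n^{n+1}v_n^2V^{n-1}$. Therefore
\[ \E\bigl[(H'\sigma^{1/(n+1)})^{-1}\bigm|s\bigr]^{n+1}=\Bigl(\frac1{V'}\int\sigma^{n/(n+1)}\,d\theta\Bigr)^{n+1}\leq\frac{n^2v_n^2z^{n-1}}{(V')^2}. \]
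Put $Y=v_nz^{n/2}$. Applying Jensen's inequality to the logarithm of each factor in \eqref{det}, we obtain
\[ \E[\log\det\tau\mid s]\leq\log\frac{n^2v_n^2z^{n-2}(z')^2}{4(V')^2}=2\log\frac{Y'}{V'} . \]
Write the density of $\mu_\psi$ as $g(\psi)$. Then $h(\mu_\psi)=-\E\log g(s)$, and the law of $s$ has density $gV'$. By Jensen's inequality again,
\[ h(\mu_\psi)+\tfrac12\E\log\det\tau-\E\,W(z(s))\leq\E\log\frac{\e^{-W(z)}Y'}{gV'}\leq\log\int_{\min\psi}^\infty\e^{-W(z)}Y'\,ds . \]
As $z$ is increasing, the last integral is at most $\int_0^\infty\e^{-W(t)}\,d(v_nt^{n/2})=Z$.
\end{proof}

\section{Lipschitz graphs}
We equip $\R^n\times\R^m$ with the symmetric bilinear form $\langle\cdot,\cdot\rangle$ such that $\langle X,X\rangle=\abs{p}^2-\abs{y}^2$ for $X=(p,y)$. For a $1$-Lipschitz map $u:\R^n\to\R^m$ we put
\[ Q_u(p)=\abs{p}^2-\abs{u(p)}^2,\qquad J_u(p)=\det\bigl(I-Du(p)^TDu(p)\bigr)^{1/2} . \]
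The form induces a non-negative metric on the graph of $u$, whose volume element is $J_u\,dp$. The next theorem bounds the entropy of a measure on the graph with respect to this volume.

\begin{Thm}\label{entropy}
Let $u:\R^n\to\R^m$ be $1$-Lipschitz and let $q$ be a bounded probability density on $\R^n$ with compact support. Assume that
\begin{equation}\label{bary}
\Bigl|\int u(p)\,q(p)\,dp\Bigr|\leq\Bigl|\int p\,q(p)\,dp\Bigr| .
\end{equation}
Let $W:\R\to\R\cup\{+\infty\}$ be convex and non-decreasing, with $\int W(Q_u)\,q<+\infty$. Then
\begin{equation}\label{ent}
\int q\log\frac{J_u}q\leq\int W(Q_u)\,q+\log\int_{\R^n}\e^{-W(\abs{x}^2)}\,dx .
\end{equation}
\end{Thm}
\begin{proof}
\emph{Step 1: the function $W$.} If $W$ is constant there is nothing to prove. Otherwise $W$ is, except at one point at most, the increasing limit of functions $W_j\leq W$, each of which is the maximum of finitely many non-decreasing affine functions, not all constant. By dominated convergence it is enough to treat $W_j$. We may mollify $W_j$, which changes it uniformly little, and add $\varepsilon t$ to it, since $Q_u$ is bounded on the support of $q$. So we assume that $W$ is as in Section~\ref{sec:moment}.

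\emph{Step 2: the map $u$ and the density $q$.} Replacing $u$ by $(1-\delta)u$ increases $J_u$, preserves \eqref{bary} and changes the right-hand side of \eqref{ent} little. So we may assume that $u$ has Lipschitz constant less than $1$. After a small translation in the variable $p$, applied to both $u$ and $q$, we may also assume that \eqref{bary} is strict. The barycenter $X_0=\int(p,u(p))\,q(p)\,dp$ then satisfies $\langle X_0,X_0\rangle>0$, so some linear isometry of $\langle\cdot,\cdot\rangle$ sends it into $\R^n\times\{0\}$.

The graph of a map has Lipschitz constant less than $1$ exactly when its chords $X$ satisfy $\langle X,X\rangle\geq c\abs{X}^2$ for some $c>0$. Hence the isometry sends the graph of $u$ to another such graph, and induces a bi-Lipschitz change of the variable $p$. It preserves the volume element and the function $\langle X,X\rangle$, so it leaves both sides of \eqref{ent} unchanged. We may thus assume that $\int uq=0$.

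Let $a$ be the barycenter of $q$. We mollify $u$, we mix $q$ with a small multiple of the uniform density on a large ball centered at $a$, and we subtract from the new map its new mean. Since $\log J_u$ stays bounded, both sides of \eqref{ent} change arbitrarily little. After translating by $a$, we are left with proving
\begin{equation}\label{reduced}
h(\nu)+\int\log J_u\,d\nu\leq\int W\bigl(\abs{p+a}^2-\abs{u(p)}^2\bigr)\,d\nu(p)+\log Z .
\end{equation}
Here $\nu$ is as in Proposition~\ref{exist}, the map $u$ is smooth with bounded second derivatives and Lipschitz constant less than $1$, and $\int u\,d\nu=0$.

\emph{Step 3: regular potentials.} We first prove \eqref{reduced} with $\nu_\psi$ in place of $\nu$, when $\psi$ is regular and $\int u\,d\nu_\psi=0$. We use the notation of Section~\ref{sec:moment}, and put
\[ M=I-Du(p)^TDu(p),\qquad\zeta=\abs{p+a}^2-\abs{u(p)}^2 . \]
By \eqref{ibp} we have $\E\tr\tau=\E[\omega\abs{p}^2]\leq\E[\omega\abs{p+a}^2]$. Lemma~\ref{poincare}, applied to each coordinate of $u$, gives $\E\tr(\tau\,Du^TDu)\geq\E[\omega\abs{u(p)}^2]$. Hence $\E\tr(\tau M)\leq\E[\omega\zeta]$. Also $n=\E[\omega z(s)]$, by \eqref{ibp} and Lemma~\ref{levels}.

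The matrices $\tau$ and $M$ are symmetric and positive definite, so $\log\det\tau+\log\det M\leq\tr(\tau M)-n$. Recalling that $\omega=2W'(z(s))$ and that $W$ is convex, we get
\[ \tfrac12\E\log\det\tau+\E\log J_u(p)\leq\E\bigl[W'(z(s))\,(\zeta-z(s))\bigr]\leq\E\,W(\zeta)-\E\,W(z(s)). \]
We add this to \eqref{reverse}. Since $h(\nu_\psi)=h(\mu_\psi)+\E\log\det\tau$, the result is \eqref{reduced}.

\emph{Step 4: conclusion.} By Proposition~\ref{exist}, $\nu=\nu_\psi$ for a Lipschitz potential $\psi$. Let $\eta_\varepsilon$ be a standard mollifier. The potentials $\psi_\varepsilon=\psi*\eta_\varepsilon+\varepsilon\abs{w}^2$ are regular and tend to $\psi$ locally uniformly. Their gradients tend to $\nabla\psi$ almost everywhere and are bounded by $C(1+\abs{w})$. By Lemma~\ref{cont}, $h(\mu_{\psi_\varepsilon})\to h(\mu_\psi)$, and $\int\chi\,d\nu_{\psi_\varepsilon}\to\int\chi\,d\nu$ for every continuous $\chi$ of at most quadratic growth. We apply Step~3 to $\psi_\varepsilon$ and to $u-\int u\,d\nu_{\psi_\varepsilon}$. All the terms other than the entropy converge to those of \eqref{reduced}, so it remains to check that $\liminf h(\nu_{\psi_\varepsilon})\geq h(\nu)$.

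Let $D^2\psi$ be the Alexandrov Hessian of $\psi$, and $\ell=\log\det D^2\psi$. By a theorem of McCann \cite{McC}, the Monge-Amp\`ere equation
\[ \frac{d\mu_\psi}{dw}(w)=\frac{d\nu}{dp}(\nabla\psi(w))\,\det D^2\psi(w) \]
holds almost everywhere. It shows that $\abs{\ell}\leq C(1+\abs{w})$ and that $h(\nu)=h(\mu_\psi)+\int\ell\,d\mu_\psi$. The singular part of the distributional Hessian of $\psi$ is non-negative, so $D^2\psi_\varepsilon\geq(D^2\psi)*\eta_\varepsilon$. By concavity of $\log\det$ we deduce that $\log\det D^2\psi_\varepsilon\geq\ell*\eta_\varepsilon$. Hence
\[ h(\nu_{\psi_\varepsilon})\geq h(\mu_{\psi_\varepsilon})+\int\ell*\eta_\varepsilon\,d\mu_{\psi_\varepsilon}, \]
and the right-hand side tends to $h(\nu)$ by dominated convergence.
\end{proof}

When $u$ is odd we have $Q_u\geq0$, and no convexity is needed.

\begin{Cor}\label{odd}
If $u:\R^n\to\R^m$ is odd and $1$-Lipschitz, then for every $\rho:\R_+\to\R_+$,
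\[ \int_{\R^n}\rho(Q_u)\,J_u\leq\int_{\R^n}\rho(\abs{x}^2)\,dx . \]
\end{Cor}
\begin{proof}
Let $t>0$. Apply Theorem~\ref{entropy} with $W=0$ on $(-\infty,t^2]$ and $W=+\infty$ elsewhere, and with the even density $q$ proportional to $J_u$ on $\{Q_u\leq t^2,\ \abs{p}\leq R\}$. Letting $R\to\infty$ we recover the volume estimate of \cite{CLXX}:
\begin{equation}\label{ball}
\int_{\{Q_u\leq t^2\}}J_u\leq v_nt^n .
\end{equation}
The corollary compares two locally finite measures on $\R_+$, so we may assume that $\rho$ is continuous with compact support. By mollification and Fatou's lemma we may then assume that $u$ is smooth, with Lipschitz constant less than $1$.

The graph $\Gamma$ of $u$ is now a Riemannian manifold. Let $r(X)=\langle X,X\rangle^{1/2}$ for $X\in\Gamma\setminus\{0\}$. The gradient of $r$ is $X^\top/r$, where $X^\top$ is the tangential part of $X$. The normal spaces are negative definite, so $\langle X^\top,X^\top\rangle\geq r^2$, that is, $\abs{\nabla r}\geq1$.

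Along each ray from the origin $Q_u$ increases to infinity with positive derivative. So $\Gamma_t=\{r=t\}$ lies over a smooth star-shaped hypersurface of $\R^n$, and the cone over $\Gamma_t$ is the graph of an odd map $\tilde u:\R^n\to\R^m$. For $X,X'\in\Gamma_t$, the inequality $\langle X-X',X-X'\rangle\geq0$ means that $\langle X,X'\rangle\leq t^2$. Therefore
\[ \langle\lambda X-\lambda'X',\lambda X-\lambda'X'\rangle\geq(\lambda-\lambda')^2t^2\geq0\qquad(\lambda,\lambda'\geq0), \]
and $\tilde u$ is $1$-Lipschitz. Since $X$ is orthogonal to $\Gamma_t$ at $X$, the part of the cone where $Q_{\tilde u}\leq t^2$ has volume $\frac tn\vol_{n-1}(\Gamma_t)$, for the induced metric. By \eqref{ball} applied to $\tilde u$ we get $\vol_{n-1}(\Gamma_t)\leq nv_nt^{n-1}$. The coarea formula gives
\[ \int_{\R^n}\rho(Q_u)\,J_u=\int_0^\infty\rho(t^2)\int_{\Gamma_t}\frac1{\abs{\nabla r}}\,dt\leq\int_0^\infty\rho(t^2)\,nv_nt^{n-1}\,dt . \qedhere \]
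\end{proof}

\section{Proof of the inequality for many functions}
For $x\in(\R^n)^k$ put
\[ P(x)=\frac1k\sum_ix_i\in\R^n,\qquad U(x)=\frac{(x_i-P(x))_{1\leq i\leq k}}{\sqrt{k(k-1)}}\in\R^{kn} . \]
These maps are linear, and $Q=\abs{P}^2-\abs{U}^2$. The following lemma rests on the multi-marginal transport of \cite{GS,AC}. For uniform measures on symmetric convex bodies it is contained in \cite{CLXX}, including the determinant inequality. We give a proof because we need other densities.

\begin{Lem}\label{transport}
Let $f_1,\dotsc,f_k$ be bounded probability densities with compact support, and let $b=(b_1,\dotsc,b_k)$ be their barycenters. There exist a bounded probability density $q$ with compact support, a $1$-Lipschitz map $u:\R^n\to\R^{kn}$ and a map $T=(T_1,\dotsc,T_k):\R^n\to(\R^n)^k$ such that
\[ \int p\,q(p)\,dp=P(b),\qquad\int u(p)\,q(p)\,dp=U(b), \]
and, for almost every $p$ with $q(p)>0$,
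\[ Q(T(p))=Q_u(p),\qquad q(p)\leq J_u(p)\prod_{i=1}^kf_i(T_i(p))^{1/k} . \]
If the $f_i$ are even, $u$ can be taken odd.
\end{Lem}
\begin{proof}
Let $\pi$ maximize $\int Q\,d\pi$ among the probability measures on $(\R^n)^k$ with marginals $f_1,\dotsc,f_k$. If the $f_i$ are even we take $\pi$ even, by averaging. Let $\Sigma$ be the support of $\pi$, let $S=P(\Sigma)$, and let $\nu$ be the image of $\pi$ under $P$.

Put $y_i=\sum_{j\neq i}x_j$. The variable $x_i$ enters $Q$ only through $x_i\cdot y_i$. By gluing, the law of $(x_i,y_i)$ under $\pi$ therefore maximizes the expected scalar product among the couplings of its marginals. So there is a closed convex function $\phi_i$ such that $y_i\in\partial\phi_i(x_i)$ for all $x\in\Sigma$; see \cite[Chapter 2]{Vil}. Equivalently $x_i=T_i(P(x))$, where
\[ T_i(p)=(\mathrm{id}+\partial\phi_i)^{-1}(kp). \]
This proximal map is defined on all of $\R^n$, is $k$-Lipschitz, and is the gradient of a convex function. Thus $A_i=DT_i$ is symmetric and $0\leq A_i\leq kI$ almost everywhere.

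For $x,x'\in\Sigma$, monotonicity of the subdifferentials gives
\[ k(k-1)\,Q(x-x')=\sum_i(x_i-x_i')\cdot(y_i-y_i')\geq0 . \]
Hence $u=U\circ T$ is $1$-Lipschitz on $S$. We extend it from $S$ to $\R^n$ by Kirszbraun's theorem. In the even case $u$ is odd on $S$, and we replace the extension by its odd part. On $S$ we have $P\circ T=\mathrm{id}$ and $Q\circ T=Q_u$. Since $T$ maps $\nu$ to $\pi$, the means of $p$ and $u(p)$ under $\nu$ are $P(b)$ and $U(b)$.

For compact $K\subset S$, the area formula gives
\[ \nu(K)\leq\int_{T_i(K)}f_i\leq\int_Kf_i(T_i(p))\det A_i(p)\,dp . \]
So $\nu$ has a bounded density $q$, and $q\leq f_i(T_i)\det A_i$ almost everywhere on $S$, for each $i$. Two Lipschitz maps which agree on $S$ have the same differential almost everywhere on $S$. Thus, almost everywhere on $S$, we have $\sum A_i=kI$ and
\[ I-Du^TDu=I-\frac1{k(k-1)}\sum_i(A_i-I)^2=\frac1k\sum_iA_i\,\frac{kI-A_i}{k-1} . \]
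Each term of the last sum is symmetric and non-negative, and $kI-A_i=\sum_{j\neq i}A_j$. Using the concavity of $\log\det$ twice,
\[ J_u^2\geq\prod_i\Bigl(\det A_i\prod_{j\neq i}(\det A_j)^{1/(k-1)}\Bigr)^{1/k}=\prod_i(\det A_i)^{2/k} . \]
We conclude by taking the geometric mean of the $k$ bounds on $q$.
\end{proof}

In the two proofs below we may assume that all the integrals $\int f_i$ are positive, and we put $\kappa=\prod_i(\int f_i)^{1/k}$.

\begin{proof}[Proof of Theorem~\ref{main}]
We first reduce to bounded functions with compact support. Let $f$ have barycenter $0$, and put $g_j=\min(f,j)\one_{\{\abs{x}\leq j\}}$. Fix $l$ with $\int g_l>0$. The matrix $\int x\otimes x\,g_l$ is invertible and $\int x\,g_j\to0$. So there are vectors $a_j\to0$ such that $\int x\,(g_j-(a_j\cdot x)g_l)=0$. For large $j$ the functions
\[ \frac{g_j-(a_j\cdot x)\,g_l}{1+l\abs{a_j}} \]
lie between $0$ and $f$, are bounded, have compact support and barycenter $0$, and their integrals tend to $\int f$. By translation the same can be done with any barycenter. Decreasing the functions preserves \eqref{polar}. If nothing is assumed on $f_k$ we simply truncate it, and note that $Q(0,\dotsc,0,b_k)=0$. In both cases we may thus assume that the $f_i$ are bounded with compact support, and that $Q(b)\geq0$.

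Apply Lemma~\ref{transport} to the densities $f_i/\int f_i$. Together with \eqref{polar} it gives
\begin{equation}\label{pointwise}
\kappa\,q\leq\rho(Q_u)\,J_u\qquad\text{almost everywhere.}
\end{equation}
The hypothesis $Q(b)\geq0$ means that $\abs{U(b)}\leq\abs{P(b)}$, which is \eqref{bary}. The function $W=-\log\rho$ is convex and non-decreasing, and $\int W(Q_u)\,q<+\infty$ by \eqref{pointwise}, since $J_u\leq1$. We take logarithms in \eqref{pointwise}, integrate against $q$, and use Theorem~\ref{entropy}:
\[ \log\kappa\leq\int q\log\frac{J_u}q-\int W(Q_u)\,q\leq\log\int_{\R^n}\rho(\abs{x}^2)\,dx . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
Since $Q(-x)=Q(x)$, we may replace $f_k(y)$ by $\max(f_k(y),f_k(-y))$. After truncation all the $f_i$ are even and bounded, with compact support. The map $u$ of Lemma~\ref{transport} is then odd, so $Q_u\geq0$, and weak polarity is enough to give \eqref{pointwise}. Integrating \eqref{pointwise} and applying Corollary~\ref{odd}, we obtain $\kappa\leq\int_{\R^n}\rho(\abs{x}^2)\,dx$.
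\end{proof}

\end{document}
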